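\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\vt}{\vartheta}
\newcommand{\cZ}{\mathcal Z}

\title{Learn-As-you-GO (LAGO) Trials Without Stability:\\ Conventional Inference Is Valid Outside a Lower-Dimensional Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Learn-As-you-GO (LAGO) trial, the intervention package is revised between stages and the pooled data are analyzed as if the design had been fixed. The general justifications for this analysis require the design, or its information matrix, to become deterministic. This article shows that the requirement can be dropped, except on a lower-dimensional set of parameter values. The learning rule may be any finite computation on center means that uses arithmetic, comparisons, standard link functions and exact optimization. Stages may have sizes of different orders, and the information matrix may remain random and nearly singular. As long as the information diverges, the usual studentized estimator is asymptotically standard normal outside finitely many smooth surfaces, also for contrasts chosen from the data. The effects at which the normal approximation is poor occupy a volume of the order of one standard error, and this order is sharp. A simulated critical value is valid uniformly and converges to the conventional one off these surfaces. In the normal linear model, the number of stages that such a guarantee can tolerate is of exact order the logarithm of the information.
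\end{abstract}

\section{Introduction}

Investigators who test a multi-component intervention often learn during the trial that the package should be changed. The LAGO design lets them change it at the end of each stage and still use all outcomes in the final analysis. Its appeal rests on the claim that this analysis can be the conventional one. The question is for which learning rules the claim is true.

Nevo, Lok and Spiegelman (2021) gave conditions for binary outcomes, and Bing, Spiegelman, Nevo and Lok (2023) gave conditions for continuous outcomes. They require that the recommended packages converge to fixed limits, that every stage hold a positive fraction of the sample, and that the limiting design identify the model. For adaptive experiments in general, the standard condition is the stability condition of Lai and Wei (1982): the information matrix must be asymptotically equivalent to a deterministic sequence. Shen et al.\ (2026) weaken this to stability in the direction of the target.

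LAGO trials can easily violate these conditions. A small pilot is followed by large stages in which centers receive almost the same package. The BetterBirth data analyzed by Bing et al.\ (2023), for instance, have stages of 113, 2143 and 5086 births. Much of the information on the component effects can then come from small revisions of the recommendation, and those revisions are driven by noise. Example \ref{ex:random} gives such a design, in which the information stays random on an open set of parameter values.

Without stability, Wald statistics can be non-normal (Zhang, Janson and Murphy, 2020; Hirano and Porter, 2023). The usual response is to change the analysis, by reweighting (Hadad et al., 2021), conditioning (Chen and Andrews, 2023) or simulation (Cho, Bibaut and Kallus, 2025).

This article shows that such failures are confined to a thin set of parameter values. We replace conditions on how the design behaves by a condition on how the rule is written down. This condition, called tameness, can be checked by reading the protocol. We prove that
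1) the conventional analysis is asymptotically valid outside a closed set of lower dimension;
2) for arbitrary stage sizes, the set where it is inaccurate has a volume of the order of one standard error;
3) in the normal linear model, this guarantee tolerates a logarithmic number of stages and no more; and
4) the exceptional set can be covered at no asymptotic cost elsewhere.

The closest earlier work is that of Woodroofe (1989) and Woodroofe and Coad (1997). Using Stein's identity, they showed that after a sequential design the studentized estimator is nearly normal when its distribution is \emph{averaged} over a smooth prior. Lemma \ref{lem:avg} adapts their argument. Du, Nair and Janson (2025) proved a Bernstein--von Mises theorem without stability, and stressed that it does not give frequentist validity. Le Cam's theory contains a related principle: under deterministic normalizations and convergence assumptions, locally quadratic experiments are mixed normal almost everywhere (Le Cam and Yang, 2000, Chapter 6). The new step here is the passage from averages to individual parameter values, with no assumption that the design converges or can be normalized. Some condition on the rule is needed for this step, since a two-stage rule can make the analysis fail at every parameter value (Example \ref{ex:wild}).

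Section \ref{sec:set} gives the setting and Section \ref{sec:est} the estimator. Section \ref{sec:asy} states the main theorems. Sections \ref{sec:test} and \ref{sec:conf} treat tests and confidence statements. Section \ref{sec:ex} gives examples and Section \ref{sec:disc} discusses limitations. The Appendix contains the proofs.

\section{Setting, notation, and assumptions}\label{sec:set}

A \emph{cell} is a group of patients who receive the same package in one center and stage. There are $L$ cells, numbered in order of enrollment, and $L$ is fixed except in Theorem \ref{thm:K}. Cell $\ell$ has a regressor $x_\ell$ in a compact box $\mathcal X\subset\R^d$. Typically $x_\ell=(1,a_\ell^T,z_\ell^T)^T$, where $a_\ell$ is the package delivered and $z_\ell$ contains center characteristics or center indicators. A center may take part in several stages.

The cell has nominal size $n_\ell$, enrolls $\lceil n_\ell\rceil$ patients, and has mean outcome $\bar Y_\ell$. An empty cell has $n_\ell=0$ and $\bar Y_\ell=0$. The design is
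\begin{equation}\label{eq:rule}
(x_\ell,n_\ell)=f_\ell(t,U,\bar Y_1,\dots,\bar Y_{\ell-1}),\qquad n_\ell\in\{0\}\cup[N(t),\infty),
\end{equation}
where $f_\ell$ is defined for all real values of the means and $N(t)\ge1$. The vector $t$ collects the constants of the protocol, such as planned sizes, costs and the outcome goal. The vector $U$ is uniform on $(0,1)^k$ and represents randomization and unplanned variation. Thus \eqref{eq:rule} allows changes of package, changes of sample size and early stopping.

The parameter is $\vt=(\beta,\gamma)\in\Theta=B\times\Gamma$, where $\beta$ contains the effects and $\gamma$ the variance parameters. Both $B\subset\R^d$ and $\Gamma$ are bounded open boxes, but $\Gamma$ may also be a single point.

\begin{assumption}\label{as:model}
Given $U$ and all earlier outcomes, the outcomes in a nonempty cell $\ell$ are independent and identically distributed. They have mean $\mu(x_\ell^T\beta)$, standard deviation $\sigma_\ell=\sigma_\ell(x_\ell,\vt)$, and third absolute central moment bounded by a constant. The inverse link $\mu:\R\to\R$ is twice continuously differentiable, with $\mu'>0$. Each function $\sigma_\ell$ is positive and continuous on $\mathcal X\times\R^d\times\bar\Gamma$, with a continuous derivative in $\beta$.
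\end{assumption}

Both binary and continuous outcomes are allowed, and the error distribution may depend on the package. We write $P_\vt$ for any law satisfying Assumption \ref{as:model}. All bounds are uniform over these laws.

An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^m$ with three properties. It contains all sets defined by polynomial inequalities. It is closed under finite unions, complements, products and projections. Its subsets of $\R$ are finite unions of points and intervals. We fix such a structure that contains the graphs of the exponential function and of the normal distribution function; one exists by Speissegger (1999). A set in this structure, or a function whose graph is in it, is called \emph{tame}.

\begin{assumption}\label{as:tame}
The functions $f_\ell$, $\mu$ and $\sigma_\ell$ are tame, jointly in all their arguments.
\end{assumption}

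\begin{remark}\label{rem:tame}
Tame functions are closed under composition, definition by cases, and minimization over tame compact sets, with ties broken lexicographically. The identity, log, logit and probit links are tame. Hence the following LAGO rule is tame. Fit the model to the earlier cells by least squares or logistic maximum likelihood. Minimize a linear or cubic cost subject to the fitted mean reaching the goal, and use a fixed package if the goal is out of reach. One may add a fixed dose grid, piecewise polynomial adherence maps and futility bounds. No continuity or uniqueness of the optimum is required. The fractional part function on $\R$ is not tame.
\end{remark}

\section{Estimating $\beta$ and the optimal intervention package}\label{sec:est}

Fix a closed box whose interior contains $\bar B$. Let $\hat\beta$ minimize
\[
\sum_\ell n_\ell\{\bar Y_\ell-\mu(x_\ell^Tb)\}^2/\hat\sigma_\ell^2
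\]
over $b$ in this box, and put
\[
\hat V=\sum_\ell n_\ell\,\mu'(x_\ell^T\hat\beta)^2x_\ell x_\ell^T/\hat\sigma_\ell^2,\qquad
\Lambda=\lambda_{\min}\Big(\sum_\ell n_\ell x_\ell x_\ell^T\Big).
\]
All sums run over nonempty cells. Neither $\hat\beta$ nor $\hat V$ is adjusted for adaptation.

\begin{assumption}\label{as:w}
The $\hat\sigma_\ell$ are positive, and $e=\max_{\ell:n_\ell>0}|\hat\sigma_\ell/\sigma_\ell-1|$ tends to $0$ in probability as $N(t)\to\infty$, uniformly in $t$ and $\vt$.
\end{assumption}

Within-cell sample variances, truncated away from zero, satisfy Assumption \ref{as:w}. The analyst therefore need not know the variance function. If the variance is constant, a pooled estimate may be used, and $\hat\beta$ is then the unweighted least squares estimator used by Bing et al.\ (2023).

The optimal package $\hat a$ is estimated by a tame function of $(t,U,\bar Y_1,\dots,\bar Y_L)$, for instance by applying the rule of Remark \ref{rem:tame} to all cells. To cover inference at $\hat a$, and inference conditional on events such as completing the trial, we fix two more tame functions of these data. The first is the indicator of an event $G$ on which $\Lambda>0$. The second is an invertible $d\times d$ matrix $M$. The basic choice is $G=\{\Lambda>0\}$ and $M=I$.

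On $G$, let $\hat T$ be upper triangular with positive diagonal and $\hat T^T\hat T=M^{-T}\hat VM^{-1}$. The studentized estimator is
\[
W=\hat R(\hat\beta-\beta),\qquad \hat R=\hat TM .
\]
Then $|W|^2=(\hat\beta-\beta)^T\hat V(\hat\beta-\beta)$. If $c^T$ is the last row of $M$, then
\begin{equation}\label{eq:contrast}
W_d=\frac{c^T(\hat\beta-\beta)}{(c^T\hat V^{-1}c)^{1/2}} .
\end{equation}
Likewise, the sum of the last $r$ squares $W_j^2$ is the Wald statistic for the contrasts in the last $r$ rows of $M$. We measure the error of the conventional analysis by
\[
\Delta_t(\vt)=\sup_{w\in\R^d}\big|P_\vt(G,\,W\le w)-P_\vt(G)\Phi_d(w)\big|,
\]
where $\Phi_d$ is the $N(0,I_d)$ distribution function and inequalities between vectors are componentwise.

\section{Asymptotic properties of $\hat\beta$}\label{sec:asy}

In the first theorem $t$ is a scalar that tends to infinity. The planned sizes may be any tame functions of it, such as $\log t$, $t$ and $t^2$.

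\begin{theorem}[Asymptotic normality]\label{thm:main}
Suppose Assumptions \ref{as:model}--\ref{as:w} hold, with $t\in(0,\infty)$ and $N(t)\to\infty$. There is a relatively closed tame set $\cZ\subset\Theta$, with $\dim\cZ<\dim\Theta$, that has the following property. If $\vt_t\to\vt\in\Theta\setminus\cZ$, and $P_{\vt_t}(G,\Lambda\le\lambda)\to0$ for every fixed $\lambda$, then
\[
\Delta_t(\vt_t)\to0 .
\]
In particular, take $G=\{\Lambda>0\}$. If $\vt\notin\cZ$ and $\Lambda\to\infty$ in probability, then $W\xrightarrow{D}N(0,I_d)$.
\end{theorem}

The set $\cZ$ is a finite union of $C^1$ submanifolds. It depends on the rule, on $G$ and $M$, and on the mean and variance functions, but on no other feature of the outcome distributions. Taking $\Gamma$ to be a point shows that, for each fixed variance function, the exceptional effects form a set of dimension at most $d-1$.

The proof has three steps. First, $W$ is approximated by a tame function of the parameter and the standardized cell errors. The approximation does not involve the condition number of $\hat V$. Second, o-minimality forces this function to converge as $t\to\infty$, continuously outside a lower-dimensional set. The limit law of $W$ therefore exists and is continuous in $\vt$ off $\cZ$. Third, integration by parts in $\beta$ shows that every local average of these laws is standard normal. By continuity, each of them is standard normal. The limit law of the design is never identified.

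The second theorem holds for all protocol constants $t$ at once, so it places no restriction on the relative stage sizes.

\begin{theorem}[Size of the exceptional set]\label{thm:size}
Suppose Assumptions \ref{as:model}--\ref{as:w} hold. For every $\varepsilon>0$ there are constants $C$ and $N_0$ such that the following is true for all $t$ with $N(t)\ge N_0$ and all $\gamma\in\Gamma$. If $\lambda\ge1$ and $\Lambda\ge\lambda$ on $G$, then
\[
\{\beta\in B:\Delta_t(\beta,\gamma)>\varepsilon\}
\]
is covered by at most $C\lambda^{(d-1)/2}$ cubes of side $C\lambda^{-1/2}$. Its volume is therefore $O(\lambda^{-1/2})$.
\end{theorem}

Here $\lambda^{-1/2}$ bounds the order of the largest standard error. Example \ref{ex:tie} shows that the rate is attained by a two-stage LAGO trial.

We next let the number of stages $K$ grow. Consider the model in which $\bar Y_\ell$ is conditionally $N(x_\ell^T\beta,1/n_\ell)$, with no lower bound on cell sizes. Let $V_j=\sum n_\ell x_\ell x_\ell^T$ and $S_j=\sum n_\ell x_\ell\bar Y_\ell$, summed over the first $j$ stages, and take $\hat\beta=V_K^{-1}S_K$ and $\hat V=V_K$.

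A rule has \emph{format} $s$ if each stage $j$ has at most $s$ cells, and their regressors and sizes are a function of $(V_{j-1},S_{j-1})$ whose graph is a Boolean combination of at most $s$ polynomial inequalities of degree at most $s$. The coefficients are arbitrary and may change with $j$.

\begin{theorem}[Number of stages]\label{thm:K}
In this model take $M=I$ and $G=\{\Lambda\ge\lambda\}$, with $\lambda\ge1$.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is $C=C(\varepsilon,d,s,B)$ such that, for every $K$-stage rule of format $s$, the set $\{\beta\in B:\Delta(\beta)>\varepsilon\}$ has volume at most $C^K\lambda^{-1/2}$. The volume tends to $0$ if $K\le c\log\lambda$ for a small enough $c>0$.
\item[(b)] Let $d=1$ and $B=(0,1)$. There are $\varepsilon_0>0$ and $K$-stage rules of a fixed format such that $\Lambda\ge\lambda=4^K$ always, and $\liminf_{K\to\infty}\Delta(\beta)\ge\varepsilon_0$ for every $\beta\in B$.
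\end{enumerate}
\end{theorem}

\section{Hypothesis testing}\label{sec:test}

Theorem \ref{thm:main} justifies the usual Wald tests at parameter values outside $\cZ$. A null hypothesis is itself a lower-dimensional set, however, and it may lie in $\cZ$. A confirmatory test should be valid there as well. We achieve this by maximizing a simulated critical value over a shrinking neighborhood, a device due to Berger and Boos (1994) and Dufour (2006). Theorem \ref{thm:main} shows that the device costs nothing off $\cZ$.

Define the standardized cell errors $\xi_\ell$ by
\begin{equation}\label{eq:rec}
\bar Y_\ell=\mu(x_\ell^T\beta)+\sigma_\ell\xi_\ell/\sqrt{n_\ell}\qquad(n_\ell>0).
\end{equation}
For an empty cell, let $\xi_\ell$ be an independent standard normal variable. Equations \eqref{eq:rule} and \eqref{eq:rec} express the whole trial as a tame function of $(t,\vt,\omega)$, where $\omega=(U,\xi)$. The \emph{Gaussian model} $P^\circ_\vt$ is obtained by drawing $\xi\sim N(0,I_L)$ independently of $U$. It is defined for all $\beta\in\R^d$.

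Let $D$ be the $L\times d$ matrix with rows $\sqrt{n_\ell}\,\mu'(x_\ell^T\beta)x_\ell^T/\sigma_\ell$, and let $V=D^TD$. On $G$, define $R=TM$ from $V$ as $\hat R$ was defined from $\hat V$, and set
\[
Q=DR^{-1},\qquad W^\circ=Q^T\xi .
\]
Off $G$ put $W^\circ=0$. The columns of $Q$ are orthonormal, so $|W^\circ|\le|\xi|$.

Let $H$ and $H^\circ$ be the norms of the last $r$ coordinates of $W$ and $W^\circ$. Fix $\alpha\in(0,1)$, and let $q_t(\vt)$ be the smallest $q\ge0$ with $P^\circ_\vt(G,H^\circ>q)\le\alpha$. It can be simulated when the rule and the functions $\sigma_\ell$ are known. Given $\hat\vt=(\hat\beta,\hat\gamma)$ and $\rho_t>0$, put
\[
\hat q=\rho_t+\sup\{q_t(\vt'):\vt'\in\Theta,\ |\vt'-\hat\vt|\le\rho_t\},
\]
with $\hat q=\infty$ if the set is empty. The test rejects a hypothesized value of the $r$ contrasts if $G$ occurs and its Wald statistic exceeds $\hat q^2$.

\begin{theorem}[Uniform validity]\label{thm:unif}
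In the setting of Theorem \ref{thm:main}, suppose $\Lambda\ge\lambda(t)$ on $G$. Let $\rho_t\to0$ and $\rho_t^2\min\{N(t),\lambda(t)\}\to\infty$. Suppose that $1_G(e+|\hat\gamma-\gamma|)/\rho_t\to0$ in probability, uniformly over $\Theta$. Then
\[
\limsup_{t\to\infty}\ \sup_{\vt\in\Theta}P_\vt(G,\,H>\hat q)\le\alpha .
\]
If $\vt\notin\cZ$ and $P_\vt(G)\to1$, then $\hat q^2$ converges in probability to the $1-\alpha$ quantile of $\chi^2_r$.
\end{theorem}

\section{Confidence sets and confidence bands}\label{sec:conf}

Suppose that $P_\vt(G)\to1$ and $\Lambda\to\infty$ in probability. For a package $a$ and center characteristics $z$, write $c=(1,a^T,z^T)^T$. The conventional interval for the mean outcome is
\begin{equation}\label{eq:ci}
\mu\big(c^T\hat\beta\pm q\,(c^T\hat V^{-1}c)^{1/2}\big).
\end{equation}
By \eqref{eq:contrast} and Theorem \ref{thm:main}, the choice $q=1.96$ gives asymptotic coverage $95\%$ off $\cZ$. The same holds for $a=\hat a$, because $M$ may depend on the data. Thus, outside a lower-dimensional set, the interval for the mean under the estimated optimal package needs no adjustment for learning or for selection.

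If $q^2$ is the $95\%$ quantile of $\chi^2_d$, the Cauchy--Schwarz inequality makes \eqref{eq:ci} a simultaneous band over all packages, again off $\cZ$. The packages whose band contains the outcome goal form a confidence set for any optimal package that meets the goal exactly. Under the conditions of Theorem \ref{thm:unif}, replacing $q$ by $\hat q$, with $r=1$ or $r=d$, extends these coverage guarantees to all of $\Theta$. Our results do not cover the smaller confidence set that uses $q=1.96$, since its coverage involves a contrast that depends on $\beta$.

\section{Illustrative examples}\label{sec:ex}

Outcomes in this section are normal, with variance $1$ unless stated otherwise. The variables $\xi_j$ are independent and standard normal, with density $\phi$.

\begin{example}[Information that stays random]\label{ex:random}
Let the mean be $\beta_0+\beta_1a$, with $\beta_1>0$, and let the goal be reached at $a^*\in(-1,1)$. A pilot treats $t$ patients at each of $a=\pm1$. Stages 2 and 3 each treat $t^2$ patients, at the current estimates $\hat a_1$ and $\hat a_2$ of $a^*$. Then $\sqrt t(\hat a_1-a^*)$ is asymptotically normal with variance $(1+a^{*2})/(2\beta_1^2)$, and $\hat a_2-a^*=O_P(1/t)$. The information on $\beta_1$ is the centered sum of squares of the doses. Divided by $t$, it equals
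\[
2(1+a^{*2})+\tfrac t2(\hat a_1-\hat a_2)^2+o_P(1)\ \xrightarrow{D}\ (1+a^{*2})\Big(2+\frac{\xi_1^2}{4\beta_1^2}\Big).
\]
Stability therefore fails at every such $\beta$, even in the direction of $\beta_1$. Theorem \ref{thm:main} applies nonetheless. It continues to apply with more components, more stages, a logit link and a cubic cost.
\end{example}

\begin{example}[The exceptional set is real]\label{ex:tie}
Let the mean be $\beta_1a_1+\beta_2a_2$, with $\beta\in(2,3)^2$, cost $a_1+a_2$ and goal $1$. Stage 1 gives each of $(1,0)$ and $(0,1)$ to $t$ patients. Stage 2 gives $t$ patients the cheapest package estimated to reach the goal. With probability tending to one, this is dose $1/\hat\beta_j$ of the component with the larger estimate.

At $\beta=(b+u/\sqrt t,\,b)$, the limit of $W_1$ is $\xi_1$ on $\{u+\xi_1<\xi_2\}$ and $(\xi_1+\xi_3/b)/\sqrt{1+b^{-2}}$ otherwise. The mean of this limit is
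\[
-\big\{1-(1+b^{-2})^{-1/2}\big\}\,\phi(u/\sqrt2)/\sqrt2<0 .
\]
Hence $\cZ$ contains the diagonal. By compactness, $\Delta_t$ is bounded away from zero on a strip of width $t^{-1/2}$ around it. Since $\Lambda\ge t$, the rate in Theorem \ref{thm:size} is sharp. The same mechanism operates in the bandit examples of Zhang et al.\ (2020).
\end{example}

\begin{example}[A sandwich variance cannot replace the weights]\label{ex:sand}
Three cells share the mean $\beta$ and have variances $1$, $4$ and $1$. The first two have size $t$. The third has size $t^2$ and is enrolled only if $\bar Y_1>\bar Y_2$. Studentize the unweighted mean by its sandwich variance. The limit is $\xi_3$ on $\{\xi_1>2\xi_2\}$ and $(\xi_1+2\xi_2)/\sqrt5$ otherwise. Its mean is $3\phi(0)/5$ for every $\beta$. So Theorem \ref{thm:main} fails for this estimator, although the rule is tame.
\end{example}

\begin{example}[Tameness cannot be dropped]\label{ex:wild}
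Observe $t$ outcomes with mean $\beta$. Observe $t$ more if and only if $\sqrt t\,\bar Y_1\in\mathcal I=[0,2)+4\mathbb Z$. With $c=\sqrt t\beta$, the statistic $W$ equals $(\xi_1+\xi_2)/\sqrt2$ if $c+\xi_1\in\mathcal I$, and $\xi_1$ otherwise. Call this variable $W_{(c)}$.

The function $g(z)=\int_{\mathcal I}\phi(y-z)\,dy$ is entire and periodic. It is not constant, since its first Fourier coefficient is nonzero. Completing the square gives
\[
Ee^{iuW_{(c)}}=e^{-u^2/2}\big\{1+g(c+iu/\sqrt2)-g(c+iu)\big\}.
\]
If $W_{(c)}$ were standard normal, iteration would give $g(c+iu)=g(c)$ for all real $u$, and $g$ would be constant. The law of $W_{(c)}$ is continuous and periodic in $c$. Its Kolmogorov distance from $N(0,1)$ is therefore at least some $\varepsilon_0>0$, for all $\beta$ and all $t$.
\end{example}

\section{Discussion}\label{sec:disc}

For a trial with a bounded number of cells, stability is not what makes the conventional analysis valid. Diverging information, efficient weights and a tame rule suffice, except on a lower-dimensional set. Since $G$ can restrict the realized design, the conclusion also holds conditionally on the precision attained. This suggests an explanation for a pattern that Bing et al.\ (2023) report but leave unexplained: nominal coverage together with an average standard error well below the empirical standard deviation. By Jensen's inequality, this pattern arises when the error is a random standard error times an independent standard normal variable.

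The results have limits. Theorem \ref{thm:main} does not say whether a given $\vt$ belongs to $\cZ$, so earlier theorems remain informative at particular points. The constants in Theorem \ref{thm:size} are not explicit, and Theorem \ref{thm:K} locates its threshold only up to a constant factor. The mean model must be correct, and the rule may use the outcomes only through cell means. Rules that use sample variances or secondary outcomes are not covered, nor are random center effects or a growing number of centers.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Ben-Or, M. (1983). Lower bounds for algebraic computation trees. \emph{Proc. 15th ACM Symposium on Theory of Computing} 80--86.
\item Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89 1012--1016.
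\item Bing, A., Spiegelman, D., Nevo, D. and Lok, J. J. (2023). Learn-As-you-GO (LAGO) trials: Optimizing treatments and preventing trial failure through ongoing learning. arXiv:2307.06552.
\item Chen, J. and Andrews, I. (2023). Optimal conditional inference in adaptive experiments. arXiv:2309.12162.
\item Cho, B. M., Bibaut, A. and Kallus, N. (2025). Simulation-based inference for adaptive experiments. arXiv:2506.02881.
\item Du, K., Nair, Y. and Janson, L. (2025). Bernstein--von Mises for adaptively collected data. arXiv:2511.06639.
\item Dufour, J.-M. (2006). Monte Carlo tests with nuisance parameters. \emph{J. Econometrics} 133 443--477.
\item Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S. and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \emph{Proc. Natl. Acad. Sci.} 118 e2014602118.
\item Hirano, K. and Porter, J. R. (2023). Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits. arXiv:2302.03117.
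\item Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.} 10 154--166.
\item Le Cam, L. and Yang, G. L. (2000). \emph{Asymptotics in Statistics}, 2nd ed. Springer.
\item Nevo, D., Lok, J. J. and Spiegelman, D. (2021). Analysis of ``Learn-As-you-GO'' (LAGO) studies. \emph{Ann. Statist.} 49 793--819.
\item Shen, Z., Zenati, H., Kallus, N., Gretton, A., Khamaru, K. and Bibaut, A. (2026). Efficient inference after directionally stable adaptive experiments. arXiv:2602.21478.
\item Speissegger, P. (1999). The Pfaffian closure of an o-minimal structure. \emph{J. Reine Angew. Math.} 508 189--211.
\item van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
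\item Woodroofe, M. (1989). Very weak expansions for sequentially designed experiments: Linear models. \emph{Ann. Statist.} 17 1087--1102.
\item Woodroofe, M. and Coad, D. S. (1997). Corrected confidence sets for sequentially designed experiments. \emph{Statist. Sinica} 7 53--74.
\item Yomdin, Y. and Comte, G. (2004). \emph{Tame Geometry with Application in Smooth Analysis}. Springer.
\item Zhang, K. W., Janson, L. and Murphy, S. A. (2020). Inference for batched bandits. \emph{Adv. Neural Inf. Process. Syst.} 33 9818--9829.
\end{list}}

\appendix
\section{Overview of the Appendix}

Appendix \ref{app:stat} proves two statistical lemmas, neither of which uses tameness. Appendix \ref{app:geo} proves three geometric lemmas. Appendix \ref{app:thm} proves the theorems.

We use the following standard facts (van den Dries, 1998, Chapters 1, 3, 4 and 7). A \emph{tame family} is the collection of fibers of one tame set.
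\begin{enumerate}
\item[(O1)] Sets defined from tame sets by finitely many logical connectives and quantifiers over real numbers are tame. In particular, limits, suprema, interiors and closures preserve tameness.
\item[(O2)] A bounded tame function on $(0,\infty)$ has a limit at infinity. A real-valued tame function on an open set is continuous on a dense open subset.
\item[(O3)] A tame subset of $\R^m$ has empty interior if and only if its dimension is less than $m$. Its closure is then a finite union of $C^1$ submanifolds of dimension less than $m$, and is Lebesgue null. The boundary of a tame set has empty interior. If a tame $E\subset\R^m\times\R^{m'}$ has empty interior, so has the set of $y\in\R^m$ whose fiber $E_y$ has nonempty interior.
\item[(O4)] The number of connected components is bounded over a tame family.
\end{enumerate}
Throughout, $C$ denotes a constant that does not depend on $t$, $\vt$ or $\lambda$, and $N=N(t)$.

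\section{Linearization and averaging}\label{app:stat}

\begin{lemma}\label{lem:lin}
On $G\cap\{\Lambda\ge\lambda\}$, uniformly as $N\to\infty$ and $\lambda\to\infty$,
\[
|\hat\beta-\beta|=O_P(\lambda^{-1/2}),\qquad |W-W^\circ|=O_P(N^{-1/2}+e).
\]
\end{lemma}

\begin{proof}
Put $\delta=\hat\beta-\beta$ and $\eta=N^{-1/2}+e$. Since $E\xi_\ell^2\le1$, the least squares criterion at $\beta$ is $O_P(1)$, and hence so is its minimum. On compact sets, $\mu'$ and $\sigma_\ell$ are bounded above and away from zero. The triangle inequality therefore gives
\begin{equation}\label{eq:cell}
\sum_\ell n_\ell(x_\ell^T\delta)^2=O_P(1).
\end{equation}
Thus $|\delta|=O_P(\lambda^{-1/2})$. With probability tending to one, $\hat\beta$ is an interior minimizer and solves $\hat D^T\hat r=0$. Here $\hat D$ is $D$ with $(\hat\beta,\hat\sigma_\ell)$ in place of $(\beta,\sigma_\ell)$, and $\hat r_\ell=\sqrt{n_\ell}\{\bar Y_\ell-\mu(x_\ell^T\hat\beta)\}/\hat\sigma_\ell$.

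By \eqref{eq:cell}, $x_\ell^T\delta=O_P(n_\ell^{-1/2})$ in every nonempty cell. Taylor expansion in each such cell gives
\[
\hat D=(I+F)D,\qquad \hat r=\xi-D\delta+O_P(\eta),
\]
where $F$ is diagonal and $\|F\|=O_P(\eta)$. Also $|\xi|+|D\delta|=O_P(1)$. Multiplying the normal equations by $R^{-T}$ gives $Q^T(I+F)\hat r=0$. Since $\|Q\|=1$ and $Q^TD=R$, it follows that
\[
R\delta=W^\circ+O_P(\eta).
\]

Finally, $A=\hat RR^{-1}=\hat TT^{-1}$ is upper triangular with positive diagonal, and $A^TA=Q^T(I+F)^2Q=I+O_P(\eta)$. The Cholesky factor is a smooth function near $I$, so $A=I+O_P(\eta)$. As $W=AR\delta$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:avg}
Fix $t$ and $\gamma$. Let $G'\subset G\cap\{\Lambda\ge\lambda\}$ be an event determined by $U$ and the cell means. Let $\psi$ be a $C^1$ probability density supported in a fixed compact subset of $\R^d$, and put
\[
\chi(u)=\int\psi(\beta)\,E^\circ_{\beta,\gamma}\big[1_{G'}e^{iu^TW^\circ}\big]\,d\beta .
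\]
Then
\[
\big|\chi(u)-e^{-|u|^2/2}\chi(0)\big|\le C(1+|u|)^2\,(1+\|\nabla\psi\|_1)\,\lambda^{-1/2}.
\]
In the model of Theorem \ref{thm:K}, $C$ depends only on $d$.
\end{lemma}

\begin{proof}
The rule does not involve $\beta$. With respect to their law at a fixed reference value, the data therefore have a density $p_\beta$ that is proportional, as a function of $\beta$, to $\prod_\ell\sigma_\ell^{-1}e^{-\xi_\ell^2/2}$. The product is over nonempty cells, and we discard the other coordinates of $\xi$.

Fix a data point in $G'$. Then $x_\ell$, $n_\ell$ and $M$ are constants, while $\xi$, $D$, $R$, $Q$ and $p_\beta$ are $C^1$ functions of $\beta$. Moreover $\|R^{-1}\|\le C\lambda^{-1/2}$. For a direction $v\in\R^d$,
\[
\partial_vD=F_vD,\qquad \partial_v\xi=-Dv+O(|v||\xi|),
\]
where $F_v$ is diagonal and $\|F_v\|\le C|v|$.

The matrix $A_v=(\partial_vR)R^{-1}=(\partial_vT)T^{-1}$ is upper triangular. Differentiating $R^TR=D^TD$ gives $A_v+A_v^T=2Q^TF_vQ$, so $\|A_v\|\le C|v|$. Consequently,
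\[
\partial_vQ=F_vQ-QA_v=O(|v|),\qquad \partial_v(R^{-1})=-R^{-1}A_v=O(\lambda^{-1/2}|v|).
\]

Let $v_j(\beta)$ be the $j$th column of $R^{-1}$, and let $\mathbf e_j$ be the $j$th unit vector. Then $Dv_j=Q\mathbf e_j$, and the bounds above give
\begin{gather*}
|v_j|+|\operatorname{div}v_j|=O(\lambda^{-1/2}),\qquad
\partial_{v_j}W^\circ=-\mathbf e_j+O(\lambda^{-1/2}|\xi|),\\
\partial_{v_j}\log p_\beta=W_j^\circ+O\{\lambda^{-1/2}(1+|\xi|^2)\}.
\end{gather*}
The divergence of $\psi\,p_\beta\,e^{iu^TW^\circ}v_j$ integrates to zero over $\beta$. Hence
\[
\Big|\int\psi\,p_\beta\,e^{iu^TW^\circ}(W_j^\circ-iu_j)\,d\beta\Big|
\le C\lambda^{-1/2}\int\big\{|\nabla\psi|+(1+|u|)(1+|\xi|^2)\psi\big\}\,p_\beta\,d\beta .
\]
Integrating over the data in $G'$, and using $E^\circ|\xi|^2\le L$, we obtain
\[
|\nabla\chi(u)+u\chi(u)|\le C(1+|u|)(1+\|\nabla\psi\|_1)\lambda^{-1/2}.
\]
Now integrate the derivative of $s\mapsto e^{s^2|u|^2/2}\chi(su)$ over $[0,1]$.

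In the model of Theorem \ref{thm:K}, $F_v=0$ and $\sigma_\ell=1$. Only the term with $\nabla\psi$ remains, and $L$ does not enter the bound.
\end{proof}

\section{Three consequences of tameness}\label{app:geo}

Call a set \emph{mixed} for $A$ if it meets both $A$ and its complement. The first lemma is a form of Vitushkin's counting argument; see Yomdin and Comte (2004).

\begin{lemma}\label{lem:count}
Let $A\subset\R^m$. Suppose that $\Pi\cap A$ and $\Pi\setminus A$ each have at most $\kappa$ connected components, for every translate $\Pi$ of a coordinate subspace, including $\R^m$ itself. Consider the closed cubes of the grid $h\mathbb Z^m$, $0<h\le1$, that meet a fixed bounded set. At most $C\kappa h^{1-m}$ of them are mixed for $A$, where $C$ depends only on $m$ and the bounded set.
\end{lemma}

\begin{proof}
In each mixed cube choose a mixed closed face of smallest dimension $j$. Then $j\ge1$. Let $\Pi$ be the grid plane spanned by this face.

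If $j=1$, the face contains a boundary point of $\Pi\cap A$ in the line $\Pi$. There are at most $2\kappa$ such points, so $\Pi$ contains at most $4\kappa$ mixed edges.

If $j\ge2$, no facet of the face is mixed, and the union of the facets is connected. The relative boundary of the face therefore lies entirely in one of $\Pi\cap A$ and $\Pi\setminus A$. The other set meets the relative interior but not the relative boundary, so it has a whole component in the relative interior. Hence $\Pi$ contains at most $2\kappa$ such faces.

There are $O(h^{j-m})=O(h^{1-m})$ relevant planes of dimension $j$, and each face belongs to at most $2^m$ cubes.
\end{proof}

\begin{lemma}\label{lem:clt}
Uniformly in $t$ and $\vt$, the law of $\omega$ converges weakly to its law $P^\circ$ in the Gaussian model as $N\to\infty$. For every tame family $(A_s)$, also uniformly,
\[
\sup_s|P_\vt(\omega\in A_s)-P^\circ(\omega\in A_s)|\to0 .
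\]
\end{lemma}

\begin{proof}
By the Berry--Esseen theorem, the conditional distribution function of $\xi_\ell$, given $U,\xi_1,\dots,\xi_{\ell-1}$, is within $CN^{-1/2}$ of the standard normal one. By successive conditioning, $P_\vt$ and $P^\circ$ differ by at most $CN^{-1/2}$ on every box. This gives weak convergence.

For the second claim, choose a bounded box with probability close to one under both laws, and partition it by a grid of mesh $h$. Within the box, $A_s$ lies between two unions of grid cells that differ only in mixed cubes. By (O4) and Lemma \ref{lem:count}, these cubes have total volume $O(h)$, uniformly in $s$. Since $P^\circ$ has a bounded density, their $P^\circ$-probability is $O(h)$. Let $N\to\infty$, then let $h\to0$, and then enlarge the box.
\end{proof}

\begin{lemma}\label{lem:lim}
Let $\Psi_t(y)$ be a tame vector-valued function of $(t,y)\in(0,\infty)\times\Omega$, where $\Omega$ is open. Suppose it is locally bounded in $y$, uniformly in $t$. Then $\Psi_\infty=\lim_{t\to\infty}\Psi_t$ exists and is tame. There is a tame set $E$ with empty interior such that, for $y\notin E$,
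\[
\Psi_t(y')\to\Psi_\infty(y)\qquad\text{as }(t,y')\to(\infty,y).
\]
In particular, $\Psi_\infty$ is continuous at every $y\notin E$.
\end{lemma}

\begin{proof}
The limit exists and is tame by (O1) and (O2). The function
\[
\operatorname{osc}(y)=\limsup_{(t,y')\to(\infty,y)}|\Psi_t(y')-\Psi_\infty(y)|
\]
is finite and tame. Put $E=\{\operatorname{osc}>0\}$ and suppose that $E$ contains a ball. By (O2), there are a smaller ball and an $\varepsilon>0$ such that, on this ball, $\Psi_\infty$ is continuous and $\operatorname{osc}>\varepsilon$. The function
\[
\tau(y)=\inf\Big\{\tau>0:\ \sup_{t>\tau}|\Psi_t(y)-\Psi_\infty(y)|\le\varepsilon\Big\}
\]
is finite and tame, so by (O2) it is bounded on a still smaller ball. On that ball $\operatorname{osc}\le\varepsilon$, a contradiction. The last assertion follows by letting $t\to\infty$ before $y'\to y$.
\end{proof}

\section{Proofs of the theorems}\label{app:thm}

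\subsection{Proof of Theorem \ref{thm:main}}

\emph{The exceptional set.} Let $y=(\vt,\omega)$ range over $\Theta\times(0,1)^k\times\R^L$, omitting $\gamma$ if $\Gamma$ is a point. The function
\[
\Psi_t(y)=\Big(1_G,\ W^\circ,\ \frac{1_G}{1+\Lambda}\Big)
\]
is tame, and its norm is at most $2+|\xi|$. Lemma \ref{lem:lim} gives a limit $\Psi_\infty=(J_\infty,W_\infty,S_\infty)$, with $J_\infty\in\{0,1\}$, and a set $E$. Enlarge $E$ by the boundary of $\{S_\infty=0\}$. It still has empty interior.

Let $\cZ$ be the closure in $\Theta$ of the set of $\vt$ whose fiber $E_\vt$ has nonempty interior. By (O1) and (O3), $\cZ$ is tame and $\dim\cZ<\dim\Theta$.

\emph{Existence and continuity of the limit law.} Let $\vt\notin\cZ$. By (O3), $P^\circ(\omega\in E_\vt)=0$. Apply Lemmas \ref{lem:clt} and \ref{lem:lim} and the extended continuous mapping theorem (van der Vaart, 1998, Theorem 18.11). For every $\vt_t\to\vt$,
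\begin{equation}\label{eq:weak}
\Psi_t(\vt_t,\omega)\xrightarrow{D}\Psi_\infty(\vt,\omega),
\end{equation}
where $\omega$ has law $P^\circ$ on the right. On the left, $\omega$ may have either its actual law or $P^\circ$.

Fix $u\in\R^d$ and define
\[
h(\vt)=E^\circ\big[J_\infty\big(e^{iu^TW_\infty}-e^{-|u|^2/2}\big)\big],\qquad b(\vt)=P^\circ(S_\infty>0).
\]
For almost every $\omega$, both integrands are continuous at any given $\vt\notin\cZ$. By dominated convergence, $h$ and $b$ are continuous off $\cZ$.

\emph{Identification of the limit.} Let $\vt_t\to\vt=(\beta,\gamma)$ be as in the theorem. The information condition and \eqref{eq:weak} imply $b(\vt)=0$. Choose a $C^1$ density $\psi$ supported so near $\beta$ that $(\beta',\gamma)\in\Theta\setminus\cZ$ throughout its support. For such $\beta'$ and fixed $\lambda$, \eqref{eq:weak} and the portmanteau theorem give
\[
\limsup_{t\to\infty}P^\circ_{\beta',\gamma}(G,\Lambda<\lambda)\le P^\circ\{S_\infty\ge(1+\lambda)^{-1}\}\le b(\beta',\gamma).
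\]
Apply Lemma \ref{lem:avg} with $G'=G\cap\{\Lambda\ge\lambda\}$. Let $t\to\infty$, using \eqref{eq:weak}, dominated convergence and Fatou's lemma, and then let $\lambda\to\infty$. This gives
\[
\Big|\int\psi(\beta')h(\beta',\gamma)\,d\beta'\Big|\le2\int\psi(\beta')b(\beta',\gamma)\,d\beta' .
\]
Shrinking the support of $\psi$ to $\beta$ yields $|h(\vt)|\le2b(\vt)=0$. Since $u$ is arbitrary,
\[
P^\circ(J_\infty=1,\ W_\infty\le w)=P^\circ(J_\infty=1)\,\Phi_d(w)\qquad\text{for all }w.
\]

Finally, choose $\lambda_t\to\infty$ so slowly that $P_{\vt_t}(G,\Lambda<\lambda_t)\to0$. Lemma \ref{lem:lin} gives $1_G(W-W^\circ)\to0$ in probability. Together with \eqref{eq:weak} and the continuity of $\Phi_d$, this proves $\Delta_t(\vt_t)\to0$. \qed

\subsection{Proof of Theorem \ref{thm:size}}

It suffices to prove the theorem with $8\varepsilon$ in place of $\varepsilon$. We may assume that $\lambda$ exceeds any given constant, since otherwise one cube of side $C\lambda^{-1/2}$ covers $B$. Fix $t$ and $\gamma$.

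\emph{Averages over cubes.} Take a grid of mesh $h=c_1\lambda^{-1/2}\le1$. On each cube $\mathcal C$ that meets $B$, let $\psi_{\mathcal C}$ be a rescaled copy of a fixed $C^1$ density on the unit cube. Then $\|\nabla\psi_{\mathcal C}\|_1=O(1/h)$. The factor $(1+\|\nabla\psi_{\mathcal C}\|_1)\lambda^{-1/2}$ in Lemma \ref{lem:avg} can thus be made arbitrarily small by taking $c_1$ and then $\lambda$ large. For a sufficiently large fixed $c_1$ and all large $\lambda$,
\begin{equation}\label{eq:avg}
\sup_w\Big|\int\psi_{\mathcal C}(\beta)\big\{P^\circ_\beta(G,W^\circ\le w)-P^\circ_\beta(G)\Phi_d(w)\big\}\,d\beta\Big|\le\varepsilon .
\end{equation}
Indeed, otherwise there would be a sequence of averaged subprobability laws that violate \eqref{eq:avg} while the bound of Lemma \ref{lem:avg} tends to zero. Along a subsequence their masses would converge. L\'evy's continuity theorem and the continuity of $\Phi_d$ would then give a contradiction.

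\emph{Oscillation within cubes.} Choose a finite set $\mathcal W\subset[-\infty,\infty]^d$ that contains $(\infty,\dots,\infty)$, such that every $w$ lies between points $w^-,w^+\in\mathcal W$ with $\Phi_d(w^+)-\Phi_d(w^-)\le\varepsilon$. Hold $\omega$ fixed and run the trial at every value of $\beta$. The sets
\[
A_{\omega,w}=\{\beta:\ G\text{ occurs and }W^\circ\le w\}
\]
form a tame family indexed by $(t,\gamma,\omega,w)$. So do their intersections with planes, and the complements of these intersections. By (O4), Lemma \ref{lem:count} applies with a constant $\kappa$ that does not depend on these indices.

Let $\pi_{\mathcal C}$ be the $P^\circ$-probability that $\mathcal C$ is mixed for $A_{\omega,w}$ for some $w\in\mathcal W$. Taking expectations in Lemma \ref{lem:count} gives $\sum_{\mathcal C}\pi_{\mathcal C}\le C\kappa|\mathcal W|h^{1-d}$. Hence at most
\begin{equation}\label{eq:bad}
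C\kappa|\mathcal W|\,h^{1-d}/\varepsilon
\end{equation}
cubes have $\pi_{\mathcal C}>\varepsilon$. These cubes form the required cover.

On every other cube and for every $w\in\mathcal W$, the function $\beta\mapsto P^\circ_\beta(G,W^\circ\le w)$ varies by at most $\varepsilon$. By \eqref{eq:avg}, at every point $\beta$ of such a cube,
\begin{equation}\label{eq:point}
\big|P^\circ_\beta(G,W^\circ\le w)-P^\circ_\beta(G)\Phi_d(w)\big|\le4\varepsilon\qquad\text{for all }w.
\end{equation}
The bound is $3\varepsilon$ on $\mathcal W$, and monotonicity in $w$ adds $\varepsilon$.

\emph{Return to the actual trial.} The events in \eqref{eq:point} form a tame family of sets of $\omega$. By Lemma \ref{lem:clt}, replacing $P^\circ$ by the actual law adds at most $2\varepsilon$ when $N$ is large. By Lemma \ref{lem:lin} and the uniform continuity of $\Phi_d$, replacing $W^\circ$ by $W$ adds at most $2\varepsilon$ when $N$ and $\lambda$ are large. \qed

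\subsection{Proof of Theorem \ref{thm:K}}

\emph{Part (a).} Here $W=W^\circ$ and the Gaussian model is exact. The constant in Lemma \ref{lem:avg} does not depend on $K$, so neither does $c_1$ in the preceding proof. By \eqref{eq:bad} and \eqref{eq:point}, it suffices to show that $\kappa\le C^K$.

Fix $\xi$, $w$ and a plane $\Pi$. Introduce variables for $\beta$, for each $V_j$ and $S_j$, and for the $x_\ell$, $n_\ell$ and $\sqrt{n_\ell}$ of each cell. There are $O(K)$ variables. The updates of $V_j$ and $S_j$ are polynomial, because
\[
n_\ell x_\ell\bar Y_\ell=n_\ell x_\ell x_\ell^T\beta+\sqrt{n_\ell}\,x_\ell\xi_\ell .
\]
By the Tarski--Seidenberg theorem, the event $\{\Lambda\ge\lambda,\ W\le w\}$ is described by a bounded number of polynomials of bounded degree in $(V_K,S_K,\beta)$, uniformly in $\lambda$ and $w$. So is its complement.

The trial has exactly one trajectory for each $\beta$. Hence both $\Pi\cap A_{\xi,w}$ and $\Pi\setminus A_{\xi,w}$ are projections of sets defined by a conjunction of $O(K)$ conditions of bounded format. On listing the signs of the polynomials in each condition, such a set becomes a union of at most $C^K$ systems. Each system has $O(K)$ polynomial equations and inequalities of bounded degree.

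A system of equations and $q$ inequalities in $p$ variables, all of degree at most $\nu\ge2$, defines a set with at most $\nu(2\nu-1)^{p+q-1}$ components (Ben-Or, 1983, Theorem 2). Projection does not increase the number of components. Thus $\kappa\le C^K$.

\emph{Part (b).} Put $t=4^K$ and $m=K-2$. The first stage enrolls $t$ patients at $x=1$; write $\bar Y_0$ for their mean. Below, $V$ and $S$ denote the current totals. For $j=1,\dots,m$, the next stage enrolls one patient at $x=2^{-j/2}$ if
\[
S/V\ge V-t+2^{-j},
\]
and nobody otherwise. The last stage enrolls $t$ patients at $x=1$ if $S/V<V-t+2^{-m-1}$, and nobody otherwise. After multiplication by $V$ these conditions are quadratic, so the format is fixed. Also $\Lambda\ge t$.

Since $\sum_j2^{-j/2}<\infty$, all values of $S/V$ before the last stage are within $O_P(1/t)$ of $\bar Y_0$, simultaneously. All thresholds are multiples of $2^{-m-1}=2/\sqrt t$, and $\sqrt t\,\bar Y_0$ has a bounded density. With probability tending to one, every comparison therefore has the same result as it would with $\bar Y_0$ in place of $S/V$, and $0<\bar Y_0<1$.

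On this event, the intermediate stages store the binary digits of $\bar Y_0$ in $V-t$, ending with $V-t=2^{-m}\lfloor2^m\bar Y_0\rfloor$. The last stage is run exactly when $\sqrt t\,\bar Y_0\in[0,2)+4\mathbb Z$. The single patients contribute $O_P(1)$ to $S-V\beta$ and at most $1$ to $V$. Hence $W=W_{(\sqrt t\beta)}+o_P(1)$, in the notation of Example \ref{ex:wild}. That example gives $\liminf\Delta(\beta)\ge\varepsilon_0$. \qed

\subsection{Proof of Theorem \ref{thm:unif}}

By Lemma \ref{lem:lin} and the conditions on $\rho_t$, the probability that $G$ occurs and either $|\hat\vt-\vt|>\rho_t$ or $|H-H^\circ|>\rho_t$ tends to zero, uniformly in $\vt$. On the rest of $G$ we have $\hat q\ge q_t(\vt)+\rho_t$, so $H>\hat q$ implies $H^\circ>q_t(\vt)$.

The events $\{G,\,H^\circ>q\}$ form a tame family indexed by $(t,\vt,q)$. By Lemma \ref{lem:clt}, uniformly in $\vt$,
\[
P_\vt(G,H>\hat q)\le P^\circ_\vt\{G,H^\circ>q_t(\vt)\}+o(1)\le\alpha+o(1).
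\]

Now let $\vt\notin\cZ$ and $P_\vt(G)\to1$. The proof of Theorem \ref{thm:main} shows that, at this $\vt$, $J_\infty=1$ almost surely and $W_\infty\sim N(0,I_d)$. By \eqref{eq:weak}, along every sequence $\vt_t\to\vt$ we have $P^\circ_{\vt_t}(G)\to1$, and $(H^\circ)^2$ converges in law to $\chi^2_r$. Thus $q_t(\vt')^2$ converges to the $1-\alpha$ quantile of $\chi_r^2$, uniformly over $|\vt'-\vt|\le2\rho_t$. With probability tending to one, the set in the definition of $\hat q$ is nonempty and lies in this neighborhood. \qed

\end{document}
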